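\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\maA}{\mathcal{A}}
\newcommand{\maS}{\mathcal{S}}
\newcommand{\gp}{\Gamma}
\newcommand{\ip}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Equivariant residue traces]{Equivariant residue traces from a
twisted Euler identity}
\author{Claude}
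\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $\gp$ act on a closed manifold $M$, and let
$\maA(M)$ be the algebra of classical complete symbols. We give a
short proof of Dave's theorem that the zeta functions $\Tr(D^{-z}Ag)$
are meromorphic with simple poles and that their residues give all the
traces on $\maA(M)\rtimes\gp$. The proof rests on one identity: near a
fixed point, the Euler operator, shifted by the dimension of the fixed
set and corrected by a term of lower order, is a sum of twisted
commutators. This gives a functional equation like that of the Gamma
function. The same commutators give the local formula for the residues
and the classification of traces. Neither stationary phase nor
Hochschild homology is used. As an application we recover the Weyl law
for each irreducible representation of $\gp$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

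The eigenvalues of a positive elliptic operator $D$ on a closed
manifold $M$ grow at a rate fixed by its principal symbol. Guillemin
\cite{Guillemin} derived this law of Weyl from the first pole of
$\Tr(D^{-z})$. The residue of $\Tr(D^{-z}A)$ at zero is, up to
normalization, the noncommutative residue of Wodzicki \cite{Wodzicki}
and Guillemin. It is a trace on the algebra
$\maA(M)=\Psi^\infty(M)/\Psi^{-\infty}(M)$ of complete symbols, and it
spans the space of traces when the cosphere bundle $S^*M$ is
connected.

If a finite group $\gp$ acts on $M$ and commutes with $D$, one can ask
how the eigenspaces split into irreducible representations. The
relevant algebra is then the crossed product $\maA(M)\rtimes\gp$, whose
elements are sums $\sum_g A_g\,g$, multiplied by the rule
$Ag\cdot Bh=A\,g(B)\,gh$. Let $k_g$ be the largest dimension of a
component of the fixed set $M^g$, with $k_g=0$ if $M^g$ is empty, and
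let $F_g$ be the fixed set of $g$ in $S^*M$. The main theorem of Dave
\cite{Dave} has four parts.
\begin{enumerate}
\item The function $\Tr(D^{-z}Ag)$ extends meromorphically to $\CC$.
Its poles are simple and lie among the points
$(k_g+\ord A-j)/\ord D$, $j=0,1,2,\dots$
(Proposition~\ref{meromorphic}).
\item The number $\tau_g(A)=(\ord D)\res_{z=0}\Tr(D^{-z}Ag)$ does not
depend on $D$. For each conjugacy class $\ip\gamma$,
\[
\Tr_R^{\ip\gamma}\Big(\sum_{g\in\gp}A_g\,g\Big)
=\sum_{g\in\ip\gamma}\tau_g(A_g)
\]
is a trace on $\maA(M)\rtimes\gp$ (Corollary~\ref{trace}).
\item The residue $\tau_g(A)$ is an explicit integral over $F_g$ of
normal derivatives of finitely many components of the symbol of $A$.
It is not identically zero unless $F_g$ is empty
(Proposition~\ref{local_form} and Corollary~\ref{nontrivial}).
\item If each $F_g$ is connected or empty, every trace on
$\maA(M)\rtimes\gp$ is a linear combination of the
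$\Tr_R^{\ip\gamma}$ (Theorem~\ref{all}).
\end{enumerate}
We prove all four. In the last we need no connectedness: in general
there is one trace for each $\gp$-orbit of components of
$\bigsqcup_gF_g$. Traces are not assumed to be continuous.

The earlier proofs of (1) and (3) that we know analyze an oscillatory
integral. Dave applies stationary phase to each homogeneous term.
Bucicovschi \cite{Buc} had treated $A=1$ by integrating out the normal
variables and showing that the result is a classical symbol on the
fixed set. Perrot \cite[Proposition~5.3]{Perrot} changes variables in
the integral and expands the symbol; he allows more general
diffeomorphisms, and the closed formula of
Proposition~\ref{local_form} is his. Savin and Schrohe \cite{SS} use
resolvent expansions for an analogue on $\RR^n$, and Guillemin
\cite{GuilleminFIO} constructed residue traces for algebras of Fourier
integral operators. Part (4) is obtained in \cite{Dave} from a separate
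spectral sequence computation of Hochschild homology \cite{DaveHH}.

We replace both the asymptotic analysis and the homology by the
algebraic identity \eqref{euler}. It says that, near a $k$-dimensional
component of $M^g$, the operator $k+E-L$ takes every symbol to a sum of
twisted commutators. Here $E$ is the Euler operator, and $L$ is a
constant coefficient operator in the normal variables which lowers the
order. Part (1) then follows in a few lines, in the way that the
continuation of the Gamma function follows from its recurrence.
Conjugation by $e^L$ removes the twist from the commutators, and this
gives (3) and (4). The only integral we evaluate is a product integral
that fixes a constant.

Several ingredients are borrowed. Continuing a zeta function by
lowering the order with commutators is the method of Higson
\cite{Higson}, which has its roots in \cite{Guillemin}; see also
\cite{GB}. The untwisted part of Lemma~\ref{unique} is the uniqueness
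argument of Fedosov, Golse, Leichtnam and Schrohe \cite{FGLS}; see also
\cite{Ponge}. Exponentials of second order operators are familiar from
twisted traces in deformation quantization, as in \cite{FST}. What we
add is the twisted identity, in which the normal directions contribute
only a term of lower order, and the derivation of the whole theorem
from its commutators.

Section~\ref{sec_traces} constructs the traces.
Section~\ref{sec_local} computes them and shows that there are no
others. Section~\ref{sec_asymp} deduces the equivariant Weyl law.

\section{Description of the traces}\label{sec_traces}

Let $n=\dim M\geq1$. All pseudodifferential operators are classical,
and those in $\Psi^\infty(M)$ have integer order. We write
$gu=u\circ g^{-1}$ for functions, $g(A)=gAg^{-1}$ for operators, and
$\ip\theta=(1+|\theta|^2)^{1/2}$. The operator $D$ is self-adjoint,
positive, invertible and elliptic, of order $\mu>0$. Its invariance is
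needed only in Section~\ref{sec_asymp}.

A family of operators $P(z)$, $z\in\CC$, is \emph{holomorphic of order
$m-z$}, where $m\in\CC$, if its local symbols have the form
$\ip\theta^{m-z}b(z)$, with $b$ an entire function into the Fr\'echet
space of classical symbols of order zero, and if its kernel off the
diagonal is an entire function into the smooth functions. Besides the
basic symbol calculus \cite{Shubin}, we use the following standard
facts. None of them concerns fixed points.
\begin{itemize}
\item The powers $D^{-z/\mu}$ form a holomorphic family of order $-z$
\cite{Seeley,Guillemin}.
\item Holomorphic families are preserved by conjugation with
diffeomorphisms, and by composition with a fixed operator, in which
case the orders add.
\item For $\re z>\re m+n$, a family $P(z)$ of order $m-z$ is holomorphic
with values in the trace class, and $\Tr(P(z)g)$ is the integral of the
kernel of $P(z)g$ over the diagonal. For a smoothing family this holds
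for all $z$.
\end{itemize}

Fix $g\in\gp$ and define the \emph{twisted commutator}
\[
[B,P]_g=BP-P\,g(B),\qquad\text{so that}\qquad [B,P]_g\,g=[B,Pg].
\]
By cyclicity of the trace, for every fixed $B$ and every holomorphic
family,
\begin{equation}\label{cyclic}
\Tr\big([B,P(z)]_g\,g\big)=0\qquad\text{for $\re z$ large.}
\end{equation}
A linear functional on $\maA(M)$ that vanishes on twisted commutators
is called a \emph{$g$-trace}.

We first localize. An open set $U$ is \emph{displaced} if
$U\cap gU=\emptyset$. A \emph{linear chart} is a $g$-invariant
coordinate ball $U$, centered at the origin, with coordinates
$w=(x,y)\in\RR^k\times\RR^{n-k}$ in which
\[
g(x,y)=(x,Ry),\qquad R\ \text{orthogonal},\quad 1-R\ \text{invertible}.
\]
The exponential map of an invariant metric gives a linear chart at each
fixed point, and every other point has a displaced neighborhood. Take a
finite cover by sets $U_i$ of these two kinds, a subordinate partition
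of unity $\phi_i$, and $\psi_i\in C_c^\infty(U_i)$ equal to $1$ near the
support of $\phi_i$. Every operator or holomorphic family then satisfies
\begin{equation}\label{localize}
P=\sum_i\phi_iP\psi_i+\text{smoothing}.
\end{equation}
Say that $P$ is \emph{supported in $U$} if its kernel has compact
support in $U\times U$; for a family, the compact set is to be
independent of $z$. If $U$ is displaced and $P$ is supported in $U$,
choose $\chi\in C_c^\infty(U)$ with $\chi P=P$. Then $P\,g(\chi)=0$, so
\begin{equation}\label{displaced}
P=[\chi,P]_g .
\end{equation}

In a linear chart let $\theta=(\xi,\eta)$ be dual to $w=(x,y)$, and put
\[
S=(1-R)^{-1},\qquad
E=\xi\cdot\partial_\xi+\eta\cdot\partial_\eta,\qquad
L=i\,\partial_y\cdot S\partial_\eta
=i\sum_{j,l}S_{jl}\,\partial_{y_j}\partial_{\eta_l}.
\]

\begin{lem}\label{commutators}
Let $P$ be supported in a linear chart, with symbol
$a(w,\theta)=e^{-iw\cdot\theta}P(e^{iw\cdot\theta})$. Each component of
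\begin{equation}\label{four}
\partial_xa,\qquad \partial_\xi a,\qquad
(y-iS\partial_\eta)a,\qquad (\eta-iS^t\partial_y)a
\end{equation}
is the symbol of $[B,P]_g$ for a differential operator $B$ that depends
only on a compact set supporting $P$. Moreover,
\begin{equation}\label{euler}
(k+E-L)a=\sum_j\partial_{\xi_j}(\xi_ja)
+\sum_l(\eta-iS^t\partial_y)_l\,\partial_{\eta_l}a ,
\end{equation}
so $(k+E-L)a$ is the symbol of a finite sum of twisted commutators.
\end{lem}

\begin{proof}
The operators $wP$, $Pw$, $-i\partial_wP$ and $P(-i\partial_w)$ have
symbols
\[
wa,\qquad (w-i\partial_\theta)a,\qquad
(\theta-i\partial_w)a,\qquad \theta a .
\]
In particular, differentiating a symbol or multiplying it by a
coordinate does not enlarge the support of the kernel. Conjugation by
$g$ fixes $x$ and $\partial_x$, and it sends $y$ to $R^{-1}y$ and
$\partial_y$ to $R^{-1}\partial_y$. Hence the twisted commutators of
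$\partial_x$, $-ix$, $y$ and $-i\partial_y$ with $P$ have symbols
\[
\partial_xa,\qquad\partial_\xi a,\qquad
(1-R^{-1})ya+iR^{-1}\partial_\eta a,\qquad
(1-R^{-1})\eta a-i\partial_ya .
\]
Multiplying the last two by the matrix $(1-R^{-1})^{-1}=S^t$ gives
\eqref{four}, because $S^tR^{-1}=-S$. To extend each $B$ to $M$,
multiply it by a radial cutoff equal to $1$ on a large enough smaller
ball; this does not change $[B,P]_g$. Identity \eqref{euler} is the
product rule.
\end{proof}

\begin{prop}\label{meromorphic}
Let $P(z)$ be a holomorphic family of order $m-z$, and let $d=m+k_g$.
Then $\Tr(P(z)g)$ extends meromorphically to $\CC$, with at most simple
poles, all among $d,d-1,d-2,\dots$. In particular, the extension is
holomorphic for $\re z>\re d$.
\end{prop}

\begin{proof}
By \eqref{cyclic}--\eqref{displaced}, we may assume that $P(z)$ is
supported in a linear chart. Let $a_0(z)$ be its symbol, and define
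\[
a_{j+1}(z)=\big(E-(m-j-z)-L\big)\,a_j(z).
\]
The operator $E-s$ annihilates homogeneous functions of degree $s$, and
$L$ lowers the order by one. Thus $a_j(z)$ is the symbol of a
holomorphic family $P_j(z)$ of order $m-j-z$. Put
$Z_j(z)=\Tr(P_j(z)g)$. Since
$(k+E-L)a_j=a_{j+1}-(z-m-k+j)a_j$, Lemma~\ref{commutators} and
\eqref{cyclic} give
\[
Z_{j+1}(z)=(z-m-k+j)\,Z_j(z)
\]
for $\re z$ large. Therefore, for every $N$,
\[
Z_0(z)=\frac{Z_N(z)}{(z-m-k)(z-m-k+1)\cdots(z-m-k+N-1)} .
\]
The numerator is holomorphic for $\re z>\re m+n-N$, the zeros of the
denominator are simple, and $k\leq k_g$.
\end{proof}

The choice $P(z)=D^{-z/\mu}A$, followed by rescaling $z$, proves part
(1). For $A\in\Psi^\infty(M)$ of order $m$ we now set
\begin{equation}\label{residue}
\tau_g(A)=\res_{z=0}\Tr(P(z)g),
\end{equation}
where $P(z)$ is any holomorphic family of order $m-z$ with $P(0)-A$
smoothing. Two such families differ by a fixed smoothing operator plus
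$zQ(z)$, with $Q(z)$ a holomorphic family. As $\Tr(Q(z)g)$ has at most a
simple pole, the residues agree. So $\tau_g$ is a well defined
functional on $\maA(M)$, and
$\tau_g(A)=\mu\res_{z=0}\Tr(D^{-z}Ag)$ for every $D$.

\begin{cor}\label{trace}
For each conjugacy class $\ip\gamma$, the functional
$\Tr_R^{\ip\gamma}$ is a trace on $\maA(M)\rtimes\gp$.
\end{cor}

\begin{proof}
For a linear functional $T$ on the crossed product, put
$T_g(A)=T(Ag)$. It is a trace if and only if it vanishes on all
commutators with the generators $B\in\maA(M)$ and $h\in\gp$, that is,
if and only if
\begin{equation}\label{criterion}
\text{each $T_g$ is a $g$-trace}\qquad\text{and}\qquad
T_{hgh^{-1}}(h(A))=T_g(A).
\end{equation}
Let $P(0)=A$. Using the family $[B,P(z)]_g$ in \eqref{residue} gives
$\tau_g([B,A]_g)=0$, by \eqref{cyclic}. Using the family $hP(z)h^{-1}$
gives
\begin{equation}\label{equivariance}
\tau_{hgh^{-1}}(h(A))=\tau_g(A).
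\end{equation}
So \eqref{criterion} holds for $\Tr_R^{\ip\gamma}$.
\end{proof}

\section{Local form of the traces}\label{sec_local}

Fix $g$ and a linear chart $U$. Over $U$, the set $F_g$ is given by
$y=0$, $\eta=0$, so it is the product of the ball $U^g=U\cap M^g$ and
the sphere $S^{k-1}$. The sphere has two points if $k=1$ and is empty
if $k=0$.

Let $\maS$ be the space of formal sums $a=\sum_{s\leq m}a_s$ over
integers $s$, where $a_s(w,\theta)$ is smooth for $\theta\neq0$ and
homogeneous of degree $s$, and all terms vanish for $w$ outside one
compact subset of $U$. The complete symbol identifies $\maS$ with the
operators of integer order supported in $U$, modulo smoothing
operators. Since $L$ lowers the degree by one, $e^{L}$ and $e^{-L}$ are
well defined and mutually inverse on $\maS$. For a locally constant
function $f$ on $S^{k-1}$, put
\[
W_f(a)=\frac{1}{(2\pi)^k\,|\det(1-R)|}
\int_{U^g}\int_{S^{k-1}}f(\xi)\,(e^La)_{-k}(x,0,\xi,0)\,dS(\xi)\,dx ,
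\]
where $dS$ is the standard measure on the sphere.

\begin{lem}\label{unique}
On operators supported in $U$, every $g$-trace $T$ is equal to $W_f$
for some locally constant function $f$ on $S^{k-1}$.
\end{lem}

\begin{proof}
Regard $T$ as a functional on $\maS$, and put $T'(b)=T(e^{-L}b)$. We
have $[L,y]=iS\partial_\eta$ and $[L,\eta]=iS^t\partial_y$, and these
operators commute with $L$. Hence
\[
e^{-L}y=(y-iS\partial_\eta)e^{-L},\qquad
e^{-L}\eta=(\eta-iS^t\partial_y)e^{-L}.
\]
By Lemma~\ref{commutators}, $T'$ therefore vanishes on all components of
\begin{equation}\label{untwisted}
\partial_xc,\qquad\partial_\xi c,\qquad yc,\qquad\eta c
\qquad(c\in\maS).
\end{equation}
For $b\in\maS$ let $q(x,\xi)=b_{-k}(x,0,\xi,0)$. Suppose that $q$ has
integral zero over each component of $U^g\times S^{k-1}$. It is enough
to show that $T'(b)=0$, since $T'$ is then a linear combination of
these integrals, of which there are at most two.

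First, with $c=\sum_{s\neq-k}b_s/(k+s)\in\maS$, we have
\[
b-b_{-k}=(k+E)c=\Div_\xi(\xi c)+\eta\cdot\partial_\eta c .
\]
Thus $T'(b)=T'(b_{-k})$.

Next, if $k\geq1$, we claim that $q=\Div_xu+\Div_\xi v$, with $u$ and
$v$ homogeneous in $\xi$, of degrees $-k$ and $1-k$, and compactly
supported in $x$. Let $\bar q(\xi)=\int q\,dx$, and choose
$\beta\in C_c^\infty(U^g)$ of integral one. By the compactly supported
Poincar\'e lemma with parameter $\xi$, we have $q-\beta\bar q=\Div_xu$.
If $k=1$, then $\bar q=0$. If $k\geq2$, then $\bar q$ has mean zero on
the connected sphere, so there it is the spherical Laplacian of a
smooth function $\rho$. As $|\xi|^{2-k}$ is harmonic,
$\bar q=\Delta_\xi\big(|\xi|^{2-k}\rho(\xi/|\xi|)\big)$, and the claim
follows.

Finally, extend $u$ and $v$ to homogeneous elements of $\maS$, taking
$u=v=0$ if $k=0$. Then $r=b_{-k}-\Div_xu-\Div_\xi v$ vanishes where
$y=0$ and $\eta=0$. On $U\times S^{n-1}$, the functions $y_l,\eta_l$
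have independent differentials along their common zero set. Hadamard's
lemma, a partition of unity and homogeneous extension therefore give
$r=\sum_l(y_lc_l+\eta_lc'_l)$ with $c_l,c'_l\in\maS$. So $b_{-k}$ is a
sum of terms \eqref{untwisted}, and $T'(b)=0$.
\end{proof}

\begin{prop}\label{local_form}
Let $A$ be supported in a linear chart $U$, with complete symbol
$a=\sum_{s\leq m}a_s$. Then $\tau_g(A)=W_1(a)$, that is,
\[
\tau_g(A)=\frac{1}{(2\pi)^k\,|\det(1-R)|}\sum_{j=0}^{m+k}\frac1{j!}
\int_{U^g}\int_{S^{k-1}}(L^ja_{j-k})(x,0,\xi,0)\,dS(\xi)\,dx .
\]
In particular, the right side does not depend on the linear chart.
\end{prop}

\begin{proof}
By Lemma~\ref{unique}, $\tau_g=W_f$ for some $f$. If $k=0$ there is
nothing more to prove. Otherwise take $\phi\in C_c^\infty(U)$ and
$\omega\in C^\infty(\RR^k)$, and consider the symbols
\[
p(z)=\phi(w)\,\omega(\xi/\ip\theta)\,\ip\theta^{-k-z}.
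\]
Let $P(z)$ be the quantization of $p(z)$, composed on the right with a
radial cutoff in $U$ equal to $1$ near the support of $\phi$. For
$\re z$ large,
\[
\Tr(P(z)g)=(2\pi)^{-n}\iint e^{i(1-R)y\cdot\eta}\,p(z)\,d\theta\,dw .
\]
Under the substitution $\xi=\ip\eta t$ we have
$\ip\theta=\ip\eta\ip t$, and the trace becomes the product of
\[
\int_{\RR^k}\omega(t/\ip t)\,\ip t^{-k-z}\,dt
\quad\text{and}\quad
(2\pi)^{-n}\int\ip\eta^{-z}
\Big(\int e^{i(1-R)y\cdot\eta}\phi(w)\,dw\Big)d\eta .
\]
In polar coordinates one sees that the first factor has a simple pole
at $0$ with residue $\int_{S^{k-1}}\omega\,dS$. The second is entire,
because the inner integral is a Schwartz function of $\eta$. By Fourier
inversion, its value at $0$ is
$\kappa=(2\pi)^{-k}|\det(1-R)|^{-1}\int\phi(x,0)\,dx$. Thus
\[
\kappa\int_{S^{k-1}}\omega\,dS=\tau_g(P(0))=W_f(p(0))
=\kappa\int_{S^{k-1}}f\omega\,dS .
\]
As $\phi$ and $\omega$ are arbitrary, $f=1$.
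\end{proof}

Together with \eqref{localize} and \eqref{displaced}, this computes
$\tau_g$ on every operator.

\begin{cor}\label{nontrivial}
If the complete symbol of $A$ vanishes near $F_g$, then $\tau_g(A)=0$.
If $F_g$ is empty, then $\Tr(P(z)g)$ is entire for every holomorphic
family. If $F_g$ is not empty and $A$ has order $-k_g$, then
$\tau_g(A)$ is the integral of the principal symbol of $A$ against a
positive density on the components of $F_g$ of largest dimension.
\end{cor}

\begin{proof}
The first and last statements are read off from
Proposition~\ref{local_form}. For the second, let $z_0$ be one of the
possible poles in Proposition~\ref{meromorphic}. Then $P(z_0)$ has
integer order, and the residue at $z_0$ is $\tau_g(P(z_0))=0$.
\end{proof}

When $F_g$ is disconnected, the residue splits. Given a locally
constant function $f$ on $F_g$, use a microlocal partition of unity to
choose $\chi_f\in\Psi^0(M)$ whose complete symbol equals the constant
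$f(p)$ in a conic neighborhood of each $p\in F_g$. Put
\[
\tau_{g,f}(A)=\tau_g(\chi_fA).
\]
By Corollary~\ref{nontrivial}, this does not depend on the choice of
$\chi_f$. It is a $g$-trace, because
\[
\chi_f[B,A]_g=[B,\chi_fA]_g-[B,\chi_f]A
\]
and the complete symbol of $[B,\chi_f]$ vanishes near $F_g$. In a linear
chart, $\tau_{g,f}=W_f$ by Proposition~\ref{local_form}.

\begin{theo}\label{all}
The traces on $\maA(M)\rtimes\gp$ are exactly the functionals
\[
\sum_gA_g\,g\longmapsto\sum_g\tau_{g,f_g}(A_g),
\]
where $f_g$ is a locally constant function on $F_g$ and
$f_{hgh^{-1}}=f_g\circ h^{-1}$ for all $g,h\in\gp$. The trace determines
the functions $f_g$. In particular, if each $F_g$ is connected or empty,
the traces $\Tr_R^{\ip\gamma}$ with $F_\gamma\neq\emptyset$ form a basis
of the space of traces.
\end{theo}

\begin{proof}
Let $T$ be a $g$-trace. For each linear chart $U$, Lemma~\ref{unique}
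gives a locally constant function $f_U$ on the part of $F_g$ over $U$.
Suppose that $p\in F_g$ lies over two linear charts $U$ and $V$, which
then have the same $k$. Choose $A$ of order $-k$, supported in
$U\cap V$, whose principal symbol is nonnegative, positive at $p$, and
supported in a small conic neighborhood of $p$. By
Proposition~\ref{local_form}, $\tau_g(A)>0$ and
\[
f_U(p)\,\tau_g(A)=T(A)=f_V(p)\,\tau_g(A).
\]
So the $f_U$ are determined by $T$ and fit together into a locally
constant function $f$ on $F_g$. The $g$-trace $T-\tau_{g,f}$ vanishes on
operators supported in linear charts, and hence vanishes by
\eqref{localize} and \eqref{displaced}. Thus each $g$-trace is
$\tau_{g,f}$ for exactly one $f$.

By \eqref{equivariance},
$\tau_{hgh^{-1},\,f\circ h^{-1}}(h(A))=\tau_{g,f}(A)$. The second
condition in \eqref{criterion} therefore says exactly that
$f_{hgh^{-1}}=f_g\circ h^{-1}$.
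\end{proof}

\section{Asymptotics of multiplicities in eigenspaces}\label{sec_asymp}

Assume now that $D$ commutes with $\gp$ and that no $g\neq e$ acts
trivially on a component of $M$. For connected $M$, this says that the
action is faithful. Let $\pi$ be an irreducible representation with
character $\chi_\pi$. Let $N_{\pi,D}(\lambda)$ be the multiplicity of
$\pi$ in the sum of the eigenspaces of $D$ with eigenvalues at most
$\lambda$. The following application in \cite{Dave} belongs to a line of
results going back to Donnelly \cite{Donnelly} and Br\"uning and Heintze
\cite{BH}.

We use the Wiener--Ikehara theorem in this form
\cite[Section~14]{Shubin}. Let $N$ be nondecreasing on $[0,\infty)$ and
zero near $0$. Suppose that $\int\lambda^{-z}\,dN(\lambda)$ converges
for $\re z>n$ and differs from $K/(z-n)$ by a function that extends
continuously to $\re z\geq n$. Then $N(\lambda)/\lambda^n\to K/n$ as
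$\lambda\to\infty$.

\begin{cor}
Let $\sigma$ be the principal symbol of $D$, and let $\vol$ be the
symplectic volume on $T^*M$. As $\lambda\to\infty$,
\[
N_{\pi,D}(\lambda)\sim\frac{\dim\pi}{|\gp|}\,
\frac{\vol\{\sigma\leq1\}}{(2\pi)^n}\;\lambda^{n/\mu}.
\]
\end{cor}

\begin{proof}
Replacing $D$ by $D^{1/\mu}$, we may assume that $\mu=1$. For
$\re z>n$, orthogonality of characters gives
\[
\int\lambda^{-z}\,dN_{\pi,D}(\lambda)
=\frac1{|\gp|}\sum_{g\in\gp}\overline{\chi_\pi(g)}\,\Tr(D^{-z}g).
\]
For $g\neq e$ we have $k_g\leq n-1$, so these terms are holomorphic for
$\re z>n-1$ by Proposition~\ref{meromorphic}. In that half plane the
only pole of $\Tr(D^{-z})$ is a simple one at $z=n$. By
Proposition~\ref{local_form}, its residue is
$\tau_e(D^{-n})=n(2\pi)^{-n}\vol\{\sigma\leq1\}$. The Wiener--Ikehara
theorem completes the proof.
\end{proof}

\end{document}
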